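\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[The rBO equation in weighted spaces]{An elementary proof of well-posedness and ill-posedness for the regularized Benjamin--Ono equation in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fonseca, Rodr\'iguez-Blanco and Sandoval showed that the regularized Benjamin--Ono equation is globally well-posed in $H^s(\R)\cap L^2(|x|^{2r}dx)$ for $s>1/2$ and $0<r<5/2$, and that a nonzero solution with nonnegative mean cannot have decay of order $5/2$ at two different times. We give short, self-contained proofs of both results. The weighted estimate reduces to Young's inequality, and unique continuation to a comparison of two Taylor coefficients.
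\end{abstract}

\maketitle

\section{Introduction.}

This note concerns real valued solutions of the initial value problem for the regularized Benjamin--Ono (rBO) equation
\begin{equation}\label{rBO}
\begin{cases}
\partial_t u+\partial_x u+\mathcal H\partial^2_{xt}u+u\partial_x u=0,\qquad x,t\in\R,\\
u(x,0)=\varphi(x).
\end{cases}
\end{equation}
Here $\mathcal H$ is the Hilbert transform, the Fourier multiplier with symbol $-i\operatorname{sgn}\xi$. The equation is a model for long internal waves in deep water \cite{BoKa}. It is obtained from the Benjamin--Ono (BO) equation \cite{Be,On} by the regularization that Benjamin, Bona and Mahony \cite{BBM} applied to the Korteweg--de Vries equation.

Angulo, Scialom and Banquet \cite{An} proved that \eqref{rBO} is globally well-posed in $H^s(\R)$ for $s>1/2$. Spatial decay is measured in the spaces
\[
\Im_{s,r}=H^s(\R)\cap L^2_r,\qquad L^2_r=L^2(\jp{x}^{2r}dx),\qquad \jp{x}=(1+x^2)^{1/2}.
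\]
For the BO equation, Iorio \cite{Io} and Fonseca and Ponce \cite{FoPo} showed that the singularity of the symbol at the origin limits the decay that can persist. For the rBO equation, Fonseca, Rodr\'iguez-Blanco and Sandoval \cite{FRS} found that the threshold is $r=5/2$. They differentiate the symbol of the linear group and estimate the resulting terms in Duhamel's formula. Their tools include the Hunt--Muckenhoupt--Wheeden theorem on $A_2$ weights, the Kato--Ponce inequality and Stein's pointwise fractional derivative. More recently, Fonseca, Ria\~no and Rodr\'iguez-Blanco \cite{FRR} treated the fractional BBM family by weighted energy estimates, fractional commutator estimates and Stein's derivative.

Our purpose is to prove the main results of \cite{FRS} using only basic facts on the Fourier transform, Young's inequality, and the standard theory of ordinary differential equations in a Banach space.

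\begin{theorem}\label{Main1}
Let $s>1/2$, $0\le r<5/2$ and $\varphi\in\Im_{s,r}$. Then \eqref{rBO} has a solution $u\in C^1(\R;\Im_{s,r})$. Every solution in $C(I;H^s)$, where $I$ is an interval containing $0$, is a restriction of $u$. For each $T>0$, the map $\varphi\mapsto u$ from $\Im_{s,r}$ to $C([-T,T];\Im_{s,r})$ is Lipschitz on bounded sets.
\end{theorem}

\begin{theorem}\label{Main2}
Let $s>1/2$ and let $u\in C([0,T];H^s)$ solve \eqref{rBO}. Suppose that $u(t_1),u(t_2)\in L^2_{5/2}$ for some $0\le t_1<t_2\le T$. Then $\varphi\in L^1$ and
\begin{equation}\label{identity}
2(t_2-t_1)\int_\R\varphi\,dx+\int_{t_1}^{t_2}\!\!\int_\R u^2\,dx\,dt=0.
\end{equation}
In particular, if $\int\varphi\,dx\ge0$, then $u\equiv0$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[a)] Theorem \ref{Main1} contains Theorems 1.1 and 1.2 of \cite{FRS}, on integer and real exponents $r$. Theorem \ref{Main2} contains Theorem 1.3 there, in which $t_1=0$. The unweighted theory is not assumed: it is the case $r=0$ of the same proof.

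\item[b)] The range of $r$ is sharp. If $\varphi\in C_0^\infty$ is nonzero and $\int\varphi\ge0$, then $u(t)\notin L^2_{5/2}$ for every $t>0$. Whatever the sign of $\int\varphi$, if $u(t)\in L^2_{5/2}$ throughout a time interval, then differentiating \eqref{identity} gives $\|u(t)\|_{L^2}^2=-2\int\varphi$ on that interval.

\item[c)] The simplification comes from never using the linear group. We write the equation as $\partial_tu=A(u+u^2/2)$ and prove two facts about the fixed operator $A$. It is bounded on $L^2_r$ for $0\le r<5/2$. And if $g\in L^2_2$ and $Ag\in L^2_{5/2}$, then $\int g=0$.

\item[d)] Several ideas are borrowed. Global existence through the conserved energy and the Brezis--Gallouet inequality \cite{BrGa} follows \cite{An,FRS}. A bound for the commutator of $A$ with a Lipschitz weight is in \cite[Section 2.1]{FRR}, and that paper also has the analogue of \eqref{identity} for arbitrary $t_1<t_2$. Writing a commutator kernel with a difference quotient is classical \cite{Ca}. For the Camassa--Holm equation, Brandolese \cite{Br} derived persistence from weighted Young inequalities, and Himonas, Misio\l ek, Ponce and Zhou \cite{HMPZ} proved unique continuation by moving a time integral inside the nonlocal operator, as we do in \eqref{wg}. What is added here is the direct proof of the two facts in c), and the observation that they suffice.
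\end{enumerate}
\end{remarks}

\section{Preliminary results}

We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and
\[
\|f\|_s=\|\jp{\xi}^s\widehat f\|_{L^2},\qquad \|f\|_{L^2_r}=\|\jp{x}^rf\|_{L^2},\qquad \|f\|_{s,r}^2=\|f\|_s^2+\|f\|_{L^2_r}^2 .
\]
Thus $\Im_{s,r}$ is a real Hilbert space, and $\Im_{s,0}=H^s$. Constants $c$ depend only on $s$ and $r$. We shall use
\begin{equation}\label{split}
\jp{a+b}^p\le 2^p\big(\jp{a}^p+\jp{b}^p\big),\qquad a,b\in\R,\quad p\ge0 .
\end{equation}

The operator $1+\mathcal H\partial_x$ has symbol $1+|\xi|$, so it is an isomorphism from $H^s$ onto $H^{s-1}$. Define
\[
A=-\partial_x(1+\mathcal H\partial_x)^{-1},\qquad \widehat{Af}=m\widehat f,\qquad m(\xi)=\frac{-i\xi}{1+|\xi|}.
\]
This operator preserves real functions and has norm at most $1$ on $L^2$ and on $H^s$. For $s>1/2$ the space $H^s$ is an algebra (Lemma \ref{product}), so $u\in C(I;H^s)$ solves \eqref{rBO} in the sense of distributions if and only if
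\begin{equation}\label{IE}
u(t)=\varphi+\int_0^tF(u(\tau))\,d\tau,\qquad F(u)=A\big(u+\tfrac12u^2\big).
\end{equation}

\subsection{Products and conservation of energy}

The two lemmas of this subsection are standard. We include their proofs for completeness.

\begin{lemma}\label{product}
Let $s>1/2$, $r\ge0$ and $f,g\in\Im_{s,r}$. Then $\|\widehat f\|_{L^1}\le c\|f\|_s$, and
\begin{align}
\|fg\|_{s,r}&\le c\big(\|\widehat f\|_{L^1}\|g\|_{s,r}+\|\widehat g\|_{L^1}\|f\|_{s,r}\big),\label{tame}\\
\|\widehat f\|_{L^1}&\le c\Big(1+\|f\|_{1/2}\sqrt{\log(e+\|f\|_s)}\Big).\label{BG}
\end{align}
In particular, $\|fg\|_{s,r}\le c\|f\|_{s,r}\|g\|_{s,r}$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. By \eqref{split},
\[
\jp{\xi}^s|\widehat{fg}|\le c\Big(|\widehat f|*\big(\jp{\cdot}^s|\widehat g|\big)+|\widehat g|*\big(\jp{\cdot}^s|\widehat f|\big)\Big),
\]
so Young's inequality bounds $\|fg\|_s$ as required in \eqref{tame}. The weighted part follows from $\|f\|_{L^\infty}\le\|\widehat f\|_{L^1}$. Finally, for $N\ge1$, the Cauchy--Schwarz inequality on $|\xi|\le N$ and on $|\xi|>N$ gives
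\[
\|\widehat f\|_{L^1}\le c\sqrt{1+\log N}\,\|f\|_{1/2}+cN^{1/2-s}\|f\|_s .
\]
Choosing $N^{s-1/2}=e+\|f\|_s$ yields \eqref{BG}.
\end{proof}

\begin{lemma}\label{energy}
If $s>1/2$ and $u\in C^1(I;H^s)$ solves \eqref{rBO}, then $\|u(t)\|_{1/2}\le c\|\varphi\|_{1/2}$ for all $t\in I$.
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ denote the pairing of $H^{-1/2}$ with $H^{1/2}$. The quantity $E(u)=((1+\mathcal H\partial_x)u,u)$ is comparable to $\|u\|_{1/2}^2$, and
\[
\frac{d}{dt}E(u)=-2\big(\partial_x(u+\tfrac12u^2),u\big).
\]
The right side is a continuous function of $u\in H^s$. For $u\in C_0^\infty$ it equals $-\int\partial_x(u^2+\frac23u^3)\,dx=0$. By density it vanishes on $H^s$, so $E(u)$ is constant.
\end{proof}

\subsection{The operator $A$ in weighted spaces}

\begin{lemma}\label{operator}
If $0\le r<5/2$, then $A$ is bounded on $L^2_r$, and hence on $\Im_{s,r}$.
\end{lemma}

\begin{proof}
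The symbol $m$ is $C^1$ and $im'(\xi)=(1+|\xi|)^{-2}$. Let $k$ be the inverse Fourier transform of $im'$. Integrating by parts twice, we have for $x\neq0$
\[
k(x)=\frac1\pi\int_0^\infty\frac{\cos x\xi}{(1+\xi)^2}\,d\xi=\frac{6}{\pi x^2}\int_0^\infty\frac{1-\cos x\xi}{(1+\xi)^4}\,d\xi .
\]
The two expressions together give $|k(x)|\le c\jp{x}^{-2}$. For $h\in C_0^\infty$, the product rule for $(m\widehat h)'$ says that $xAh-A(xh)=k*h$. All three terms are continuous, so at each fixed point $x$,
\begin{equation}\label{point}
A\big((x-\cdot)h\big)(x)=\int k(x-y)h(y)\,dy .
\end{equation}

Let $\rho(x)=\jp{x}^r$, and consider the smooth function
\[
Q(x,y)=\frac{\rho(x)-\rho(y)}{x-y}=\int_0^1\rho'\big(y+\tau(x-y)\big)\,d\tau .
\]
Given $f\in C_0^\infty$, apply \eqref{point} to $h=Q(x,\cdot)f$. The result is
\begin{equation}\label{comm}
\rho(x)Af(x)=A(\rho f)(x)+\int k(x-y)\,Q(x,y)f(y)\,dy .
\end{equation}
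The first term on the right has $L^2$ norm at most $\|f\|_{L^2_r}$. To estimate the integral we use $|\rho'(z)|\le r\jp{z}^{r-1}$.

If $r\le1$, then $|Q|\le1$, and the integral has $L^2$ norm at most $\|k\|_{L^1}\|f\|_{L^2}$. If $r>1$, then \eqref{split} gives $|Q(x,y)|\le c(\rho(y)+\jp{x-y}^{r-1})$. By Young's inequality, the integral then has $L^2$ norm at most
\[
c\,\|\jp{\cdot}^{-2}\|_{L^1}\|\rho f\|_{L^2}+c\,\|\jp{\cdot}^{r-3}\|_{L^2}\|f\|_{L^1}.
\]
Here $\jp{\cdot}^{r-3}\in L^2$ because $r<5/2$, and $\|f\|_{L^1}\le c\|f\|_{L^2_r}$ because $r>1/2$.

In both cases $\|Af\|_{L^2_r}\le c\|f\|_{L^2_r}$. The estimate extends to all $f\in L^2_r$, since $C_0^\infty$ is dense in $L^2_r$ and $A$ is continuous on $L^2$.
\end{proof}

\section{Proof of Theorem \ref{Main1}}

By Lemmas \ref{product} and \ref{operator}, the map $F$ in \eqref{IE} sends $\Im_{s,r}$ into itself and is Lipschitz on bounded sets. Picard's theorem therefore gives a solution $u\in C^1(I_*;\Im_{s,r})$ on a maximal open interval $I_*\ni0$, and $\|u(t)\|_{s,r}$ is unbounded near any finite endpoint of $I_*$.

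Put $z(t)=e+\|u(t)\|_{s,r}^2$. Lemma \ref{operator} and \eqref{tame}, followed by \eqref{BG} and Lemma \ref{energy}, give
\[
|z'|\le2\|u\|_{s,r}\|F(u)\|_{s,r}\le c\big(1+\|\widehat u\|_{L^1}\big)z\le c\big(1+\|\varphi\|_{1/2}\big)\,z\sqrt{\log z}.
\]
Hence
\begin{equation}\label{growth}
\sqrt{\log z(t)}\le\sqrt{\log z(0)}+c\big(1+\|\varphi\|_{1/2}\big)|t|,
\end{equation}
and so $I_*=\R$.

By \eqref{growth}, solutions with data in a bounded subset of $\Im_{s,r}$ stay in a bounded set for $|t|\le T$. Since $F$ is Lipschitz on that set, Gronwall's inequality gives Lipschitz dependence on the data. Finally, $F$ is also Lipschitz on bounded subsets of $H^s=\Im_{s,0}$, so Gronwall's inequality applied to \eqref{IE} gives uniqueness in $C(I;H^s)$. \qed

\section{Proof of Theorem \ref{Main2}}

Theorem \ref{Main1}, applied with $r=2$ and initial time $t_1$, shows that $u\in C^1([0,T];\Im_{s,2})$. By the Cauchy--Schwarz inequality, $L^2_2$ embeds continuously in $L^1(\jp{x}dx)$. In particular $\varphi\in L^1$, and $\int u(x,t)\,dx$ is constant in $t$ because $m(0)=0$.

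Integrating the equation in time, we obtain
\begin{equation}\label{wg}
w=Ag,\qquad\text{where}\quad w=u(t_2)-u(t_1),\quad g=\int_{t_1}^{t_2}\big(u+\tfrac12u^2\big)\,dt .
\end{equation}
Here $w\in L^2_{5/2}$ by hypothesis, and $g\in L^2_2$ by Lemma \ref{product}. Set
\[
a=\int xw\,dx,\qquad b=\int g\,dx .
\]
The left side of \eqref{identity} equals $2b$, so we must show that $b=0$.

In Fourier variables, \eqref{wg} reads $(1+|\xi|)\widehat w=-i\xi\widehat g$. Taking imaginary parts, we get for $\xi>0$
\begin{equation}\label{sincos}
(1+\xi)\int w(x)\,\frac{\sin x\xi}{\xi}\,dx=\int g(x)\cos x\xi\,dx .
\end{equation}
We expand both integrals to first order as $\xi\downarrow0$.

The function $(\cos x\xi-1)/\xi$ is bounded by $|x|$ and tends to $0$ pointwise. Since $xg\in L^1$, dominated convergence shows that the right side of \eqref{sincos} is $b+o(\xi)$.

For the left side, put $f=|x|^{5/2}w\in L^2$ and $\psi(y)=|y|^{-5/2}(\sin y-y)$. Then $\psi\in L^2\cap L^\infty$, since $|\psi(y)|\le2\min(|y|^{1/2},|y|^{-3/2})$. For every $R>0$,
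\begin{align*}
\frac1\xi\,\Big|\int w(x)\,\frac{\sin x\xi}{\xi}\,dx-a\Big|
&=\Big|\int f(x)\,\xi^{1/2}\psi(\xi x)\,dx\Big|\\
&\le\xi^{1/2}\|\psi\|_{L^\infty}\|f\|_{L^1(|x|\le R)}+\|\psi\|_{L^2}\|f\|_{L^2(|x|>R)} .
\end{align*}
Letting first $\xi\downarrow0$ and then $R\to\infty$, we see that the integral on the left of \eqref{sincos} is $a+o(\xi)$.

Thus \eqref{sincos} becomes
\[
a+a\xi=b+o(\xi)\qquad\text{as }\xi\downarrow0 .
\]
The constant terms give $a=b$, and the linear terms give $a=0$. Hence $b=0$, which is \eqref{identity}.

If $\int\varphi\,dx\ge0$, both terms in \eqref{identity} are nonnegative, so $u$ vanishes on $[t_1,t_2]$. By the uniqueness in Theorem \ref{Main1}, it vanishes on all of $[0,T]$. \qed

\begin{thebibliography}{99}

\bibitem{An} J. Angulo, M. Scialom and C. Banquet, \emph{The regularized Benjamin--Ono and BBM equations: well-posedness and nonlinear stability}, J. Differential Equations \textbf{250} (2011), 4011--4036.

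\bibitem{Be} T. B. Benjamin, \emph{Internal waves of permanent form in fluids of great depth}, J. Fluid Mech. \textbf{29} (1967), 559--592.

\bibitem{BBM} T. B. Benjamin, J. L. Bona and J. J. Mahony, \emph{Model equations for long waves in nonlinear dispersive systems}, Philos. Trans. Roy. Soc. London Ser. A \textbf{272} (1972), 47--78.

\bibitem{BoKa} J. L. Bona and H. Kalisch, \emph{Models for internal waves in deep water}, Discrete Contin. Dynam. Systems \textbf{6} (2000), 1--20.

\bibitem{Br} L. Brandolese, \emph{Breakdown for the Camassa--Holm equation using decay criteria and persistence in weighted spaces}, Int. Math. Res. Not. (2012), 5161--5181; arXiv:1202.0718.

\bibitem{BrGa} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{Ca} A. P. Calder\'on, \emph{Commutators of singular integral operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{53} (1965), 1092--1099.

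\bibitem{FoPo} G. Fonseca and G. Ponce, \emph{The IVP for the Benjamin--Ono equation in weighted Sobolev spaces}, J. Funct. Anal. \textbf{260} (2011), 436--459.

\bibitem{FRR} G. Fonseca, O. Ria\~no and G. Rodr\'iguez-Blanco, \emph{On the persistence properties for the fractionary BBM equation with low dispersion in weighted Sobolev spaces}, arXiv:2405.19613.

\bibitem{FRS} G. Fonseca, G. Rodr\'iguez-Blanco and W. Sandoval, \emph{Well-posedness and ill-posedness results for the regularized Benjamin--Ono equation in weighted Sobolev spaces}, Commun. Pure Appl. Anal. \textbf{14} (2015), 1327--1341. Theorem numbers refer to arXiv:1304.6454.

\bibitem{HMPZ} A. A. Himonas, G. Misio\l ek, G. Ponce and Y. Zhou, \emph{Persistence properties and unique continuation of solutions of the Camassa--Holm equation}, Comm. Math. Phys. \textbf{271} (2007), 511--522; arXiv:math/0604192.

\bibitem{Io} R. J. Iorio, \emph{On the Cauchy problem for the Benjamin--Ono equation}, Comm. Partial Differential Equations \textbf{11} (1986), 1031--1081.

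\bibitem{On} H. Ono, \emph{Algebraic solitary waves in stratified fluids}, J. Phys. Soc. Japan \textbf{39} (1975), 1082--1091.

\end{thebibliography}

\end{document}
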